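\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{Transmutations, Green functions and the exact order of approximation by complete families of solutions of the stationary Schr\"{o}dinger equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transmuted harmonic polynomials $u_0,u_1,\ldots$ are explicit solutions of the equation $(-\Delta+q_1(x)+q_2(y))u=0$, where $q_1$ and $q_2$ are continuous and complex valued. Campos, Kravchenko and Torba proved their completeness in symmetric domains. We determine the order of approximation by this family, assuming neither symmetry of the domain nor analyticity of the potential. Let $\Omega_\sigma\subset\Omega_\rho$ be bounded by noncritical level curves of a Green function. Then $u_0,\ldots,u_{2n}$ approximate on $\Omega_\sigma$ the solutions bounded in $\Omega_\rho$ with an error of exact order $(\sigma/\rho)^n$, and no other $2n+1$ functions give a better order. We also prove the inverse theorem of Bernstein--Walsh type, uniform completeness on every compact set with connected complement, and a Jackson-type estimate in Lipschitz domains without a logarithmic loss.
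\end{abstract}

\section{Introduction}

Complete families of exact solutions reduce a boundary value problem to the approximation of its boundary data. For the equation
\begin{equation}
\left(-\Delta+q_1(x)+q_2(y)\right)u=0 \label{Schr}
\end{equation}
with continuous complex-valued coefficients such a family $\{u_m\}_{m=0}^\infty$ can be computed by recursive integration. Campos, Kravchenko and Torba \cite{CKT} showed that it is the image of the harmonic polynomials under a product of two Volterra transmutation operators. They deduced its completeness on compact subsets and in two boundary norms \cite[Theorems 26 and 30]{CKT}, for domains which contain, with each point $(x,y)$, the rectangle with vertices $(\pm x,\pm y)$. Completeness up to the boundary without symmetry was left open \cite[Remark 32]{CKT}, and no rate of convergence was given.

The result was carried over to bicomplex formal powers, in the same domains, in \cite{CKM}. The radial case is studied in \cite{VB1}. On compact subsets the symmetry can be removed by means of the Runge property, which goes back to Lax and Malgrange \cite{Lax,Malgrange}. Its use for complete systems of solutions is treated in \cite{KV}, and a Runge property for the main Vekua equation in \cite{VB2}. We therefore claim no novelty for completeness on compact subsets. All these results are qualitative.

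Rates of convergence are known in other settings. For harmonic polynomials the geometric rate is due to Walsh \cite{Walsh1929,Walsh}, and equations with constant coefficients are treated in \cite{BL}. For \emph{analytic} coefficients, the operators of Bergman and Vekua transfer the classical estimates to generalized harmonic polynomials \cite{Vekua,Eisenstat,Melenk}. In particular, Melenk \cite{Melenk} obtained the rate $(\log n/n)^{\lambda(s-l)}$ in $H^l$ for solutions from $H^s$, under an exterior cone condition with angle $\lambda\pi$. When (\ref{Schr}) has a \emph{positive} solution, the theory of Bers \cite{Bers} applies, together with Menke's rate $n^{-\alpha+\varepsilon}$ for H\"{o}lder continuous pseudoanalytic functions (see \cite{Menke,CKR}). That theory rests on the similarity principle, which is not available for complex potentials. For nonsmooth coefficients R\"{u}land and Salo \cite{RS} proved a quantitative Runge theorem, in which the exponents are not specified.

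In the present work we find the exact order of approximation under the hypotheses of \cite{CKT} on the potential, with no symmetry of the domain. Let $\mathcal{P}_n$ be the span of $u_0,\ldots,u_{2n}$, let $G$ be the Green function of the complement of a compact set, and let $\Omega_\rho=\{G<\log\rho\}$. Our main result, Theorem \ref{ThMain}, states that for noncritical levels $1<\sigma<\rho$
\[
\sup_u\ \min_{P\in\mathcal{P}_n}\ \sup_{\Omega_\sigma}|u-P|\asymp(\sigma/\rho)^n ,
\]
where $u$ runs over the solutions with $|u|\le1$ in $\Omega_\rho$. It also states that no space of dimension $2n+1$ gives a better order. Thus the potential affects only the constants. We know of no earlier result of this kind for complex nonanalytic potentials. We also answer the question of \cite[Remark 32]{CKT} for every rectifiable Jordan domain, and we obtain Melenk's rate for the family $\{u_m\}$, for $l\le2$, without analyticity and without the logarithm.

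Several ingredients are borrowed: H\"{o}rmander's inequality with subharmonic weights \cite{Hormander}, the choice of the weight $nG$, which is customary in complex analysis, the duality between approximation and unique continuation \cite{Lax,Malgrange,BL,RS}, and Dyn'kin's idea of measuring smoothness by the defect of an extension \cite{Dynkin}. The new step is to combine the weighted inequality with transmutations on a disc of radius $\sqrt n$ centred at the barycentre of the equilibrium measure. Near the boundary of this disc $e^{nG}$ is radial up to a bounded factor, and the transmutations are bounded in the corresponding radial weights uniformly in $n$.

Section 2 contains the properties of transmutations that we need, and Section 3 the Carleman estimates. In Section 4 they are combined into two weighted estimates for $\mathcal{P}_n$. The main theorem and the inverse theorem are proved in Section 5. Section 6 deals with approximation up to the boundary, and Section 7 concludes the paper.

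\section{Transmutation operators and $L$-bases}

We write $z=x+iy$, $r=|z|$ and $D_R=\{r<R\}$. By $\|\cdot\|_E$ we denote the norm of $L_2(E)$, omitting $E$ when it is the plane and writing $[s,R]$ for the annulus $s\le r\le R$. The supremum of $|u|$ on $E$ is $|u|_E$. The space $H^2_c$ consists of the compactly supported functions from $H^2(\mathbb{R}^2)$. The Newtonian potential is $\mathcal{N}[F]=\frac1{2\pi}\log|z|\ast F$, and $[\Delta,\chi]u=2\nabla\chi\cdot\nabla u+u\Delta\chi$. The positive constants $c$, $C$ never depend on $n$.

As in \cite{CKT}, let $f$ and $g$ be nonvanishing complex-valued $C^2$ functions on segments containing $0$, with $f(0)=g(0)=1$, and let $q_1=f''/f$, $q_2=g''/g$. We extend $\log f$ and $\log g$ in any way to compactly supported $C^2$ functions on $\mathbb{R}$. This changes nothing in the original rectangle, and makes $q_1$, $q_2$ continuous and compactly supported. Put
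\[
q(z)=q_1(x)+q_2(y),\qquad L=\Delta-q .
\]
A solution is a function from $L_{2,loc}$ satisfying $Lu=0$ in the sense of distributions. It belongs to $W^{2,p}_{loc}$ for all $p<\infty$, and hence to $C^1$.

The $L$-basis associated with $f$ is given by $\varphi_0=f$, $\varphi_1=f\int_0^xf^{-2}$ and
\begin{equation}
\varphi_k''-q_1\varphi_k=k(k-1)\varphi_{k-2}, \label{rec}
\end{equation}
with $\varphi_k(0)=\varphi_k'(0)=0$ for $k\ge2$. For $k=0,1$ equality (\ref{rec}) holds with zero right-hand side. The functions $\psi_k$ are associated with $g$ in the same way. Let $\mathbf{T}$ be the linear map $x^ky^l\mapsto\varphi_k(x)\psi_l(y)$. The family considered in \cite{CKT} is
\[
u_0=fg,\qquad u_{2k-1}=\mathbf{T}[\operatorname{Re}z^k],\qquad u_{2k}=-\mathbf{T}[\operatorname{Im}z^k].
\]
Thus $\mathcal{P}_n=\mathbf{T}\mathcal{H}_n$, where $\mathcal{H}_n$ is the space of complex-valued harmonic polynomials of degree at most $n$.

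We shall need transmutations with another centre. Move the origin to an arbitrary point of a fixed closed disc $\overline{D}$, keeping the symbols $q_1$, $q_2$, $\mathcal{P}_n$ for the translated objects. By \cite[Theorems 1.2.1 and 1.2.2]{Marchenko} there is an operator
\[
T_1u(x)=u(x)+\int_{-x}^xK_1(x,t)u(t)\,dt
\]
with a continuous kernel which maps $e^{\lambda x}$ to the solution of $w''-q_1w=\lambda^2w$, $w(0)=1$, $w'(0)=\lambda$. The function $H(\xi,\eta)=K_1(\xi+\eta,\xi-\eta)$ satisfies
\[
H(\xi,\eta)=\frac12\int_0^\xi q_1(s)\,ds+\int_0^\xi\!\!\int_0^\eta q_1(\alpha+\beta)H(\alpha,\beta)\,d\beta\,d\alpha .
\]
If $\xi\eta\ge0$, then $\int_0^\xi\int_0^\eta|q_1(\alpha+\beta)|\,d\beta\,d\alpha\le\int_{\mathbb{R}}|sq_1(s)|\,ds$. Successive approximations therefore give
\begin{equation}
|K_1(x,t)|\le\frac12\|q_1\|_{L_1}\exp\int_{\mathbb{R}}|sq_1(s)|\,ds\le\kappa,\qquad|t|\le|x|, \label{kernel}
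\end{equation}
with one constant $\kappa$ for all centres in $\overline D$. Expansion in powers of $\lambda$ shows that the functions $T_1[x^k]$ satisfy (\ref{rec}).

Let $T_2$ be the analogous operator in $y$, and let $T=T_1T_2$. On polynomials we have $LT=T\Delta$ and $L\mathbf{T}=\mathbf{T}\Delta$. By $T'$ we denote the transpose of $T$ with respect to the bilinear form $\int uv$.

\begin{lemma}
\label{LemCentre} We have $\dim\mathcal{P}_n=2n+1$, $\mathcal{P}_n\subset T\mathcal{H}_{n+2}$ and $T\mathcal{H}_n\subset\mathcal{P}_{n+2}$.
\end{lemma}

\begin{proof}
By (\ref{rec}), the first $2j$ elements of each of the sequences $\varphi_k$ and $T_1[x^k]$ form a basis of the kernel of $(d^2/dx^2-q_1)^j$. Hence the $k$-th element of either sequence is a combination of elements of the other with indices at most $k+1$. The same holds in $y$. In particular, $\mathbf{T}$ and $T$ are injective on polynomials, and every $P\in\mathcal{P}_n$ equals $Tp$ with $\deg p\le n+2$. Since $T\Delta p=LP=0$, the polynomial $p$ is harmonic. The other inclusion is proved in the same way.
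\end{proof}

We call a positive weight $\omega(r)$, $0\le r\le R$, \emph{admissible} if $\omega(r)e^{-r^2/8}$ is nondecreasing.

\begin{lemma}
\label{LemWeight} The operator $T$ is invertible on $L_2(D_R)$. For every admissible $\omega$ and $0\le s<R$,
\[
\|\omega^{-1}T^{\pm1}u\|_{D_R}\le C\|\omega^{-1}u\|_{D_R},\qquad
\|\omega\,(T')^{\pm1}v\|_{[s,R]}\le C\|\omega v\|_{[s,R]},
\]
where $C$ does not depend on $R$, $s$, $\omega$ or the centre. In particular, $(T')^{\pm1}$ preserve the property of being supported in $\overline{D}_s$.
\end{lemma}

\begin{proof}
Put $\ell=|x|-|t|$. By (\ref{kernel}) the $k$-th iterated kernel is bounded by $\kappa^k(2\ell)^{k-1}/(k-1)!$. So $T_1^{\pm1}-I$ have kernels supported in $\ell\ge0$ and bounded by $\kappa e^{2\kappa\ell}$. For $\ell\ge0$,
\[
\frac{\omega(|t+iy|)}{\omega(|x+iy|)}\le e^{-(x^2-t^2)/8}\le e^{-\ell^2/8}.
\]
The weighted kernels are thus bounded by $\kappa e^{2\kappa\ell-\ell^2/8}$, whose integrals in $x$ and in $t$ are bounded. Schur's test on each horizontal chord gives the estimates for $T_1^{\pm1}$ and their transposes. The transposes use only values at points farther from the origin, so their estimates hold on each annulus $[s,R]$. The same argument applies to $T_2$.
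\end{proof}

\begin{lemma}
\label{LemAdj} If $v_0\in H^2_c$, then $v=(T')^{-1}v_0\in H^2_c$ and $Lv=(T')^{-1}\Delta v_0$.
\end{lemma}

\begin{proof}
Let $F=(T')^{-1}\Delta v_0$. If $p$ is a polynomial and $w=Tp$, then
\[
\int vLw=\int v\,T\Delta p=\int v_0\Delta p=\int p\,\Delta v_0=\int Fw .
\]
The span $Y$ of the functions $T_1[x^k]$ is dense in $C[-R,R]$, because $T_1$ is invertible there. The isomorphism $w\mapsto(w''-q_1w,w(0),w'(0))$ of $C^2[-R,R]$ onto $C[-R,R]\times\mathbb{C}^2$ maps $Y$ onto $Y\times\mathbb{C}^2$. So $Y$ is dense in $C^2[-R,R]$, and the same holds in $y$. Therefore $\int vLw=\int Fw$ for all polynomials $w$, and then for all smooth $w$. Thus $\Delta v=qv+F\in L_2$, and $v\in H^2_c$.
\end{proof}

\section{Carleman estimates with logarithmic potentials}

The next lemma is H\"{o}rmander's inequality \cite{Hormander} in one complex variable.

\begin{lemma}
\label{LemH} Let $\phi$ be subharmonic in an open set $O$, with $\Delta\phi\ge\beta$, where $0\le\beta\in L_{1,loc}(O)$. For $v\in H^2_c$ supported in $O$,
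\[
2\int\beta|v|^2e^{2\phi}\le\int|\nabla v|^2e^{2\phi},\qquad
2\int\beta|\nabla v|^2e^{2\phi}\le\int|\Delta v|^2e^{2\phi}.
\]
\end{lemma}

\begin{proof}
By mollification and Fatou's lemma we may assume that $\phi$ is smooth. The operator $Q=\partial_{\bar z}-\phi_{\bar z}$ satisfies $Q^*Q-QQ^*=\Delta\phi/2$. Applying this to $e^\phi F$, with $F\in H^1$ compactly supported in $O$, we get $\int\beta|F|^2e^{2\phi}\le2\int|F_{\bar z}|^2e^{2\phi}$. By conjugation the same holds with $F_z$. Now take $F=v$, $v_z$, $v_{\bar z}$ and use $|\nabla v|^2=2|v_z|^2+2|v_{\bar z}|^2$ and $\Delta v=4v_{z\bar z}$.
\end{proof}

Taking $\phi=Mr^2$ with $M$ large enough to absorb $q$, we obtain for every disc $D'$
\begin{equation}
\|v\|\le C\|Lv\|,\qquad v\in H^2_c,\quad\operatorname{supp}v\subset D'. \label{apriori}
\end{equation}
The operator $L$ is its own transpose. Hence (\ref{apriori}) in a larger disc, the Hahn--Banach theorem and interior regularity show that for $F\in L_p(D')$, $2\le p<\infty$, there is $w$ with
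\begin{equation}
Lw=F\ \text{ in }D',\qquad\|w\|_{W^{2,p}(D')}\le C\|F\|_{L_p(D')}. \label{solve}
\end{equation}
These constants depend only on $p$, the radius of $D'$ and $\sup|q|$.

Now let $\nu$ be a probability measure on $\overline D$, and let
\[
V(z)=\int\log|z-\zeta|\,d\nu(\zeta).
\]
In the rest of this section and in the proofs of Section 4, \emph{the origin and the centre of $T$ are placed at the barycentre of $\nu$}. Then $D\subset D_b$, where $b=\max(1,\operatorname{diam}D)$. Jensen's inequality gives
\begin{equation}
V(z)\le\tfrac12\log\int|z-\zeta|^2d\nu(\zeta)\le\tfrac12\log(r^2+b^2). \label{V1}
\end{equation}
For $r>b$ we have $V=\log r-\operatorname{Re}\sum_{k\ge2}k^{-1}z^{-k}\int\zeta^kd\nu$, whence
\begin{equation}
|V-\log r|\le b^2/r^2,\qquad r\partial_rV\ge1/2\qquad\text{for }r\ge2b. \label{V2}
\end{equation}
From now on $R=\sqrt n$.

\begin{lemma}
\label{LemCarl} There are positive integers $M$, $n_0$ and a constant $C$, depending only on $b$ and $\sup|q|$, such that for $n\ge n_0$ the weights $W_\pm=e^{\pm nV}(r^2+b^2)^M$ satisfy
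\[
\|W_\pm v\|+\|W_\pm\nabla v\|_{D_{3b}}\le C\|W_\pm Lv\|
\]
for all $v\in H^2_c$ supported in $D_R$. For the lower sign $v$ is required to vanish near $\operatorname{supp}\nu$.
\end{lemma}

\begin{proof}
Let $\phi=\pm nV+M\log(r^2+b^2)+Mr^2/n$. Near the support of $v$ we have $\Delta\phi\ge cM(1_{D_{3b}}+1/n)$. In this proof $c$ and $C$ depend only on $b$. Put
\[
X=\|e^\phi\nabla v\|_{D_{3b}}+n^{-1/2}\|e^\phi\nabla v\|,\qquad Y=\|e^\phi v\|.
\]
Fix a cutoff function $\eta$ equal to $1$ on $D_{2b}$ and supported in $D_{3b}$. Lemma \ref{LemH} gives
\[
X\le CM^{-1/2}\|e^\phi\Delta v\|,\qquad\|e^\phi\eta v\|\le CM^{-1/2}(X+Y).
\]
For $w=(1-\eta)v$, integration of $\operatorname{div}\bigl((x,y)|w|^2e^{2\phi}\bigr)$ gives
\[
\int(1+r\partial_r\phi)|w|^2e^{2\phi}=-\operatorname{Re}\int\overline{w}\,r\partial_rw\,e^{2\phi}.
\]
By (\ref{V2}), for large $n$ we have $\pm(1+r\partial_r\phi)\ge n/2-4M-1\ge n/4$ on the support of $w$. Since $r\le\sqrt n$ there,
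\[
\|e^\phi w\|\le4n^{-1/2}\|e^\phi\nabla w\|\le C(X+n^{-1/2}Y).
\]
So $Y\le CX$ when $M$ and $n$ are large, and
\[
X+Y\le CM^{-1/2}\left(\|e^\phi Lv\|+Y\sup|q|\right).
\]
Fix $M$ so large that the last term is absorbed. It remains to note that $W_\pm\le e^\phi\le e^MW_\pm$ in $D_R$.
\end{proof}

From (\ref{V1}) and (\ref{V2}) we obtain, for large $n$,
\begin{gather}
W_+\le(r^2+b^2)^{n/2+M},\qquad W_-\ge(r^2+b^2)^{-n/2+M}\qquad\text{everywhere}, \label{W1}\\
W_\pm\asymp(r^2+j^2b^2)^{\pm n/2+M}\qquad\text{for }R/8\le r\le R,\quad0\le j\le4. \label{W2}
\end{gather}
Relation (\ref{W2}) holds because $n/r^2\le64$ in this annulus. This is the reason for our choice of the radius and of the centre.

\section{Transmutations and weighted estimates}

In the next two theorems $D$ is any disc, $\nu$ is any probability measure on $\overline D$, and $n\ge n_0$. The integers $A$, $n_0$, the constant $C$ and the disc $D^*\supset D$ depend only on $D$, $q_1$, $q_2$. In particular, they do not depend on $\nu$. In both proofs $\chi(r)$ is a smooth function equal to $1$ for $r\le R/2$ and to $0$ for $r\ge3R/4$, with $|\chi'|\le C/R$ and $|\chi''|\le C/R^2$.

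\begin{theorem}
\label{ThDual} Let $\mu\in L_2$ vanish outside $D$ and satisfy $\int\mu P=0$ for all $P\in\mathcal{P}_{n+A}$. Then there is $v\in H^2_c$, supported in $D^*$, such that $Lv=\mu$ in $D$ and
\[
\|e^{nV}v\|+\|e^{nV}\nabla v\|+\|e^{nV}\Delta v\|\le C\|e^{nV}\mu\|.
\]
\end{theorem}

\begin{proof}
Let $n'=n+2M$ and $A=2M+B+2$, where the integer $B\ge1$ is chosen below. Until then the constants do not depend on $B$. By Lemmas \ref{LemCentre} and \ref{LemWeight}, $T'\mu$ is supported in $\overline D_b$ and annihilates $\mathcal{H}_{n'+B}$. Hence $v_0=\mathcal{N}[T'\mu]\in H^2_{loc}$ has the expansion
\[
v_0=\sum_{|m|>n'+B}c_mr^{-|m|}e^{im\theta},\qquad r>b .
\]
Put $F_0=[\Delta,\chi]v_0$, $F=(T')^{-1}F_0$ and $v_1=(T')^{-1}(\chi v_0)$. By Lemma \ref{LemAdj}, $v_1\in H^2_c$ and $Lv_1=\mu+F$. The support of $v_1$ lies in $D_R$.

Write $k=|m|-n'$, so that $k>B$ and $|m|/R^2\le Ck$. The $m$-th Fourier coefficient of $r^{n'}F_0$ is supported in $[R/2,R]$ and is at most $Ck|c_m|(R/2)^{-k}$ in modulus. That of $r^{n'}v_0$ is at least $|c_m|(R/4)^{-k}$ in modulus on $[R/8,R/4]$. By Parseval's identity,
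\[
\|r^{n'}F_0\|\le CB2^{-B}\|r^{n'}\chi v_0\|_{[R/8,R]} .
\]
The weight $\omega=(r^2+b^2)^{n'/2}$ is admissible for $n\ge b^2$, since $d\log\omega/d(r^2)\ge1/4$ in $D_R$. Using (\ref{W1}), (\ref{W2}), Lemma \ref{LemWeight} and $\chi v_0=T'v_1$, we obtain
\begin{equation}
\|W_+F\|\le C\|\omega F_0\|\le CB2^{-B}\|\omega v_1\|_{[R/8,R]}\le CB2^{-B}\|W_+v_1\|. \label{chain}
\end{equation}
Apply Lemma \ref{LemCarl} to $v_1$ and fix $B$ so large that this term is absorbed. Then
\[
\|W_+v_1\|+\|W_+\nabla v_1\|_{D_{3b}}\le C\|e^{nV}\mu\|.
\]

It remains to remove $F$. By (\ref{chain}), $\|F_0\|\le C(R/2)^{-n}\|e^{nV}\mu\|$. Lemma \ref{LemWeight} with the weight $e^{r^2/8}$ gives $\|F\|\le Ce^{n/8}\|F_0\|$. By (\ref{solve}) there is $v_2$ with $Lv_2=F$ in $D_{3b}$ and
\[
\|v_2\|_{H^2(D_{3b})}\le Ce^{n/8}(2/\sqrt n)^n\|e^{nV}\mu\|\le C(4b)^{-n}\|e^{nV}\mu\|.
\]
In $D_{3b}$ we have $e^{nV}\le(4b)^n$. Let $v=\eta(v_1-v_2)$, with $\eta$ from the proof of Lemma \ref{LemCarl}. Since $\Delta v=qv+\mu+[\Delta,\eta](v_1-v_2)$, this function has all the required properties.
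\end{proof}

We shall combine this theorem with the Hilbert space duality formula
\begin{equation}
\min_{P\in\mathcal{P}_{n+A}}\|e^{-\tau}(U-P)\|_E=\sup_\mu\left|\int\mu U\right|. \label{duality}
\end{equation}
Here $E\subset D$, the function $\tau$ is real and continuous in the plane, and $\mu$ runs over the functions which vanish outside $E$, annihilate $\mathcal{P}_{n+A}$ and satisfy $\|e^\tau\mu\|\le1$.

The second theorem controls the growth of the elements of $\mathcal{P}_n$.

\begin{theorem}
\label{ThGrowth} Let $P\in\mathcal{P}_{n-A}$, and let $U\in H^2_c$ be supported in $D$ and equal to $P$ near $\operatorname{supp}\nu$. Then
\[
\|e^{-nV}(P-U)\|_D+\|e^{-nV}\nabla(P-U)\|_D\le C\|e^{-nV}LU\|.
\]
\end{theorem}

\begin{proof}
Now let $n'=n-2M$, and again $A=2M+B+2$ with $B$ to be chosen. By Lemma \ref{LemCentre}, $P=Tp$ with $p=\sum_{|m|\le n'-B}c_mr^{|m|}e^{im\theta}$. The weights $\omega_j=(r^2+j^2b^2)^{n'/2}$, $j=2,4$, are admissible for large $n$. The substitution $z\mapsto2z$ gives
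\[
\|r^{|m|}/\omega_4\|_{D_R}=2^{|m|-n'+1}\|r^{|m|}/\omega_2\|_{D_{R/2}} .
\]
By orthogonality $\|p/\omega_4\|_{D_R}\le2^{1-B}\|p/\omega_2\|_{D_R}$. By Lemma \ref{LemWeight},
\[
\|P/\omega_4\|_{D_R}\le C2^{-B}\|P/\omega_2\|_{D_R}.
\]
Since $\omega_2\asymp\omega_4$ on $[R/2,R]$, for large $B$ the contribution of this annulus to the right-hand side can be absorbed.

Put $v=\chi P-U$. In $D_{R/2}$ we have $P=v+U$, and $1/\omega_2\le W_-$ by (\ref{W1}). Moreover $e^V\le2b$ in $D_b$, so (\ref{apriori}) gives
\[
\|U/\omega_2\|\le C(2b)^{-n}\|LU\|\le C\|e^{-nV}LU\|.
\]
Therefore
\begin{equation}
\|P/\omega_4\|_{D_R}\le C2^{-B}\left(\|W_-v\|+\|e^{-nV}LU\|\right). \label{outer}
\end{equation}

Caccioppoli's inequality for the solution $P$ reads $\|\gamma\nabla P\|\le C(\|P\nabla\gamma\|+\|\gamma P\|)$ for real $\gamma\in C^1$ with compact support. Take for $\gamma$ the product of $1/\omega_4$ and a cutoff function which equals $1$ on $[R/2,3R/4]$, is supported in $[R/4,R]$ and has gradient $O(1/R)$. Then $|\nabla\gamma|\le CR/\omega_4$. Together with (\ref{W2}) this gives
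\[
\|W_-[\Delta,\chi]P\|\le C\|P/\omega_4\|_{D_R}.
\]
Finally, $Lv=[\Delta,\chi]P-LU$, and $v$ vanishes near $\operatorname{supp}\nu$. Lemma \ref{LemCarl} and (\ref{outer}) yield
\[
\|W_-v\|+\|W_-\nabla v\|_{D_{3b}}\le C\|e^{-nV}LU\|+C2^{-B}\|W_-v\|,
\]
with $C$ independent of $B$. For large $B$ the last term is absorbed.
\end{proof}

Both theorems remain true when $A$ is increased, so we use one value of $A$ for both. They also remain true when a constant is added to $V$.

\section{The exact order of approximation}

Let $K$ be a nonpolar compact set whose complement is connected and regular for the Dirichlet problem. For example, $K$ may be any finite union of nondegenerate continua that does not separate the plane. Let $G$ be the Green function of the complement with pole at infinity, extended by zero to $K$. It is continuous, and $G=V-\log\operatorname{cap}K$, where $\nu$ is the equilibrium measure of $K$ (see \cite{Ransford}). Hence Theorems \ref{ThDual} and \ref{ThGrowth} hold with $G$ in place of $V$. For $\rho>1$ put
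\[
\Omega_\rho=\{G<\log\rho\},\qquad\Gamma_\rho=\{G=\log\rho\}.
\]
We call $\rho$ \emph{noncritical} if $\nabla G\ne0$ on $\Gamma_\rho$. At most countably many values are critical, and none is if $K$ is connected.

Fix a noncritical $\rho$, and put $t=G-\log\rho$ and $S_a=\{|t|<a\}$. Let $a>0$ be so small that $\overline S_{3a}$ contains no point of $K$ and no critical point of $G$. Then $S_{3a}$ is a finite union of annuli. On each of them $t$ and its harmonic conjugate $\theta$, taken modulo its period $\ell$, are conformal coordinates, and $\Delta=|\nabla G|^2(\partial_t^2+\partial_\theta^2)$ with $|\nabla G|\asymp1$. The frequencies $m$ below run over $(2\pi/\ell)\mathbb{Z}$.

\begin{lemma}
\label{LemCollar} The following statements hold for $n\ge1$.

(i) If $w\in H^1(S_{3a})$, then $n\|e^{\pm nt}w\|_{S_{2a}}\le C\left(\|e^{\pm nt}\nabla w\|_{S_{3a}}+\|e^{\pm nt}w\|_{S_{3a}}\right)$.

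(ii) If $w$ is a solution in $S_{2a}$, then $|w|_{\Gamma_\rho}\le C\|e^{-nt}w\|_{S_{2a}}$.

(iii) If $u$ is a solution in $\Omega_\rho$ with $|u|\le1$, then there is $U\in H^2_c$ such that $U=u$ for $t\le-a$, $U=0$ for $t\ge a$, and $\|e^{-nt}LU\|\le Cn$.
\end{lemma}

\begin{proof}
We work on each annulus separately.

(i) Integration by parts gives $n\|e^{\pm nt}F\|_{L_2(\mathbb{R})}\le\|e^{\pm nt}F'\|_{L_2(\mathbb{R})}$ for compactly supported $F(t)$. Apply this to the product of $w$ and a fixed cutoff function of $t$.

(ii) For $\chi\in C_0^\infty(-2a,2a)$ put $w_\chi=\chi(t)e^{-nt}w$ and $F_\chi=q|\nabla G|^{-2}w_\chi$. Then
\[
\left((\partial_t+n)^2+\partial_\theta^2\right)w_\chi=F_\chi+2(\partial_t+n)w_{\chi'}-w_{\chi''}.
\]
Take the Fourier transform in $(t,\theta)$. The symbol on the left is the product of $i\xi+n-|m|$ and $i\xi+n+|m|$. Let $\Lambda=1+\bigl|i\xi+n-|m|\bigr|$. The modulus of the second factor is at least $\max(1,|i\xi+n|,\Lambda/2)$. Dividing by it, we get
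\[
\Lambda|\widehat w_\chi|\le2\Lambda^{-1}|\widehat F_\chi|+|\widehat w_\chi|+2|\widehat w_{\chi'}|+|\widehat w_{\chi''}|.
\]
Hence $\|\Lambda\widehat w_\chi\|_{L_2}\le C_\chi\|e^{-nt}w\|_{S_{2a}}$ for every $\chi$. Multiplying the inequality by $\Lambda$ and using this bound for $\chi$, $\chi'$, $\chi''$, we obtain the same bound for $\Lambda^2\widehat w_\chi$. The quantity $\sum_m\int\Lambda^{-4}d\xi$ is bounded uniformly in $n$. So the Cauchy--Schwarz inequality bounds the $L_1$ norm of $\widehat w_\chi$, and hence $\sup|w_\chi|$. Choose $\chi$ with $\chi(0)=1$.

(iii) Let $N=\mathcal{N}[qu1_{\Omega_\rho}]\in H^2_{loc}$. On bounded sets $|N|+|\nabla N|\le C$. The function $h=u-N$ is harmonic and bounded in $\Omega_\rho$. For $-2a<t<0$,
\[
h=\alpha_0+\beta_0t+\sum_{m\ne0}\left(\alpha_me^{|m|t}+\beta_me^{-|m|(t+2a)}\right)e^{im\theta},
\]
and Parseval's identity at both ends gives $\sum(|\alpha_m|^2+|\beta_m|^2)\le C$. Put
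\[
h_1=\sum_{|m|>n}\alpha_me^{|m|t+im\theta},\qquad h_2=h-h_1 .
\]
The series for $h_2$ defines a harmonic function for all $t>-2a$. Again by Parseval's identity,
\begin{gather*}
\int|h_1|^2d\theta\le Ce^{2nt}\quad(t<0),\qquad\int|\nabla h_1|^2d\theta\le Cn^2e^{2nt}\quad(-a\le t\le-a/2),\\
\int\left(n^2|h_2|^2+|\nabla h_2|^2\right)d\theta\le Cn^2e^{2nt}\quad(0\le t\le a).
\end{gather*}
Fix a smooth $\chi_1(t)$ equal to $1$ for $t\le-a$ and to $0$ for $t\ge-a/2$, and a smooth $\chi_2(t)$ equal to $1$ for $t\le a/2$ and to $0$ for $t\ge a$. Define $U=\chi_1h_1+\chi_2(h_2+N)$ in $S_{2a}$, and continue it by $u$ inwards and by $0$ outwards. Then $U\in H^2_c$ and
\[
LU=\begin{cases}q(1-\chi_1)h_1+[\Delta,\chi_1]h_1,&-a<t<0,\\ -qU+[\Delta,\chi_2](h_2+N),&0<t<a,\end{cases}
\]
while $LU=0$ for $|t|>a$. The bounds above give the assertion.
\end{proof}

For a compact set $E$ and $u\in C(E)$ put
\[
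\mathcal{E}_n(u,E)=\min_{P\in\mathcal{P}_n}|u-P|_E .
\]
Let $\mathcal{B}_\rho$ be the set of solutions in $\Omega_\rho$ with $|u|\le1$. Its Kolmogorov width in $C(\overline\Omega_\sigma)$ is
\[
d_k=\inf_X\ \sup_{u\in\mathcal{B}_\rho}\ \inf_{w\in X}|u-w|_{\Omega_\sigma},
\]
where $X$ runs over all subspaces of $C(\overline\Omega_\sigma)$ of dimension at most $k$. We can now prove the main result.

\begin{theorem}
\label{ThMain} Let $1<\sigma<\rho$ be noncritical. There are $c,C>0$ such that for all $n\ge0$
\begin{equation}
c\left(\frac\sigma\rho\right)^n\le d_{2n+1}\le\sup_{u\in\mathcal{B}_\rho}\mathcal{E}_n(u,\overline\Omega_\sigma)\le C\left(\frac\sigma\rho\right)^n \label{main}
\end{equation}
and
\begin{equation}
|P|_{\Omega_\rho}\le C\left(\frac\rho\sigma\right)^n|P|_{\Omega_\sigma}\qquad\text{for all }P\in\mathcal{P}_n. \label{BW}
\end{equation}
\end{theorem}

\begin{proof}
Denote by $S^\sigma_a$ and $S^\rho_a$ the sets $S_a$ for the two levels. Choose $a$ suitable for both, with $e^{6a}<\rho/\sigma$, and a disc $D$ containing the closure of $\Omega_\rho\cup S^\rho_{3a}$. The maximum principle for $w-\mathcal{N}[qw1_{\Omega_\sigma}]$ shows that a solution $w$ near $\overline\Omega_\sigma$ satisfies
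\begin{equation}
|w|_{\Omega_\sigma}\le|w|_{\Gamma_\sigma}+C\|w\|_{\Omega_\sigma}, \label{max}
\end{equation}
and similarly for $\rho$. In the two upper estimates it suffices to consider large $n$, and a shift of the degree by $A$ changes only the constants.

\emph{The upper bound in (\ref{main}).} Let $u\in\mathcal{B}_\rho$, and let $U$ be given by Lemma \ref{LemCollar}(iii). Take $\mu$ as in (\ref{duality}) with $\tau=nG$ and $E=D$, and $v$ from Theorem \ref{ThDual}. By Lemma \ref{LemCollar}(i), $\|e^{nG}v\|_{S^\rho_a}\le C/n$. Hence
\[
\left|\int\mu U\right|=\left|\int vLU\right|\le\frac Cn\|e^{-nG}LU\|\le C\rho^{-n}.
\]
So there is $P\in\mathcal{P}_{n+A}$ with $\|e^{-nG}(U-P)\|_D\le C\rho^{-n}$. On $\Omega_\sigma\cup S^\sigma_{2a}$ we have $U=u$. It follows that $\|u-P\|_{\Omega_\sigma}\le C(\sigma/\rho)^n$. Lemma \ref{LemCollar}(ii) at the level $\sigma$ gives $|u-P|_{\Gamma_\sigma}\le C(\sigma/\rho)^n$. Now apply (\ref{max}).

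\emph{Inequality (\ref{BW}).} Let $P\in\mathcal{P}_{n-A}$ and $|P|_{\Omega_\sigma}\le1$. Let $U$ be given by Lemma \ref{LemCollar}(iii) for $P$ at the level $\sigma$. It equals $P$ near $K$, so Theorem \ref{ThGrowth} gives
\begin{equation}
\|e^{-nG}(P-U)\|_D+\|e^{-nG}\nabla(P-U)\|_D\le Cn\sigma^{-n}. \label{PU}
\end{equation}
On $S^\rho_{3a}$ we have $U=0$, and Lemma \ref{LemCollar}(i) yields $\|e^{-nG}P\|_{S^\rho_{2a}}\le C\sigma^{-n}$. By Lemma \ref{LemCollar}(ii),
\[
|P|_{\Gamma_\rho}+\|P\|_{\Omega_\rho\cap S^\rho_{2a}}\le C(\rho/\sigma)^n .
\]
By (\ref{apriori}), $\|U\|\le C\|LU\|\le Cne^{an}$. Together with (\ref{PU}) this gives
\[
\|P\|_{\Omega_\rho\setminus S^\rho_{2a}}\le Cne^{-2an}(\rho/\sigma)^n+Cne^{an}\le C(\rho/\sigma)^n .
\]
Now (\ref{BW}) follows from (\ref{max}) at the level $\rho$.

\emph{The lower bound in (\ref{main}).} Inequality (\ref{BW}) holds for arbitrarily large $\rho$, so an element of $\mathcal{P}_{n+1}$ vanishing on $\Omega_\sigma$ vanishes identically. Thus $\mathcal{P}_{n+1}$ has dimension $2n+3$ in $C(\overline\Omega_\sigma)$. We use the theorem of Krein, Krasnosel'skii and Milman (see \cite[Chapter II]{Pinkus}): if $X$, $Y$ are finite-dimensional subspaces of a normed space and $\dim Y>\dim X$, then some unit vector of $Y$ is at distance $1$ from $X$. Given $X$ with $\dim X\le2n+1$, take such a vector $P\in\mathcal{P}_{n+1}$. By (\ref{BW}), $c(\sigma/\rho)^nP\in\mathcal{B}_\rho$, and the distance from this function to $X$ is $c(\sigma/\rho)^n$.

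The middle inequality in (\ref{main}) holds by the definition of the width.
\end{proof}

\begin{example}
If $K$ is a segment in any position, then $\Omega_\sigma$ and $\Omega_\rho$ are the interiors of confocal ellipses, and $\sigma/\rho$ is the ratio of the sums of their semiaxes. More generally, every domain bounded by an analytic Jordan curve equals $\Omega_\sigma$ for a suitable $K$ and $\sigma$, because its exterior conformal map continues across the boundary.
\end{example}

On $K$ itself we obtain both halves of the Bernstein--Walsh theorem.

\begin{theorem}
\label{ThBW} Let $\rho>1$ and $u\in C(K)$. If $u$ extends to a solution in $\Omega_\rho$, then
\begin{equation}
\limsup_{n\to\infty}\mathcal{E}_n(u,K)^{1/n}\le1/\rho. \label{limsup}
\end{equation}
If $K$ is the closure of a domain, or a finite union of such closures, then conversely (\ref{limsup}) implies that $u$ extends to a solution in $\Omega_\rho$.
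\end{theorem}

\begin{proof}
The first assertion follows from (\ref{main}) with noncritical levels tending to $1$ and to $\rho$.

For the converse, exhaust the interior of $K$ by an increasing sequence of sets $K_j$, each a finite union of closed squares with its holes filled in. The holes lie in the interior of $K$, because the complement of $K$ is connected. The Green functions $G_j$ decrease to a subharmonic function $G^*\ge G$ which vanishes in the interior of $K$. A connected set with more than one point is non-thin at every point of its closure \cite[Theorem 3.8.3]{Ransford}, so $G^*=0$ on $K$. The maximum principle gives $G^*=G$, and by Dini's theorem $G_j\to G$ locally uniformly.

Let $1<\rho_1<\rho$. Choose $j$ and a level $\rho_2<\rho$, noncritical for $G_j$, such that $G_j<\log\rho_2$ on $\Omega_{\rho_1}$. For $\sigma$ close to $1$ we have $\{G_j<\log\sigma\}\subset K$. So (\ref{BW}) for $K_j$ gives $|P|_{\Omega_{\rho_1}}\le C\rho_2^n|P|_K$ for $P\in\mathcal{P}_n$. If $P_n$ are best approximations to $u$ on $K$, then by (\ref{limsup}) the series $P_0+\sum(P_{n+1}-P_n)$ converges uniformly on $\Omega_{\rho_1}$. As $\rho_1$ is arbitrary, its sum is the required extension.
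\end{proof}

Some condition on $K$ is needed for the converse. For $q=0$ and $K=[-1,1]$ the harmonic polynomial $y$ vanishes on $K$, so no growth inequality of the kind used in the proof can hold.

\section{Complete families of solutions up to the boundary}

Following \cite{CKT}, denote by $\Sigma^q_\alpha$ the space of solutions from $C^2(\Omega)\cap C^{1+\alpha}(\overline\Omega)$. The boundary norms considered there are the $L_2(\partial\Omega)$ norms of a solution and of its normal derivative.

\begin{theorem}
\label{ThCompl} (i) Let $E$ be any compact set with connected complement. If $u\in C(E)$ is a solution in the interior of $E$, then $\mathcal{E}_n(u,E)\to0$.

(ii) Let $\Omega$ be bounded by a rectifiable Jordan curve, and let $u$ be a solution in $\Omega$ such that $u$ and $\nabla u$ extend continuously to $E=\overline\Omega$. Then there are $P_n\in\mathcal{P}_n$ with $|u-P_n|_E+|\nabla(u-P_n)|_E\to0$. In particular, $\{u_m\}$ is complete in $\Sigma^q_\alpha$, $0\le\alpha\le1$, in both boundary norms.
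\end{theorem}

\begin{proof}
Suppose first that $u$ is a solution in a neighbourhood of $E$. Since the complement of $E$ is connected, this neighbourhood contains a finite union of squares $K$ with connected complement and with $E$ in its interior. It also contains $\Omega_\rho$ for some $\rho>1$. By Theorem \ref{ThBW}, $u$ is a uniform limit on $K$ of combinations of the $u_m$. By interior estimates the gradients converge uniformly on $E$. So it suffices to approximate $u$ by solutions defined near $E$.

Let $N=\mathcal{N}[qu1_E]\in W^{2,4}_{loc}\subset C^1$. Then $h=u-N$ is continuous on $E$ and harmonic in its interior. Let $\varepsilon>0$. In case (i) we use the Walsh--Lebesgue theorem \cite{Walsh1929}: every continuous function on the boundary of a compact set with connected complement is a uniform limit of harmonic polynomials. Together with the maximum principle, it gives a harmonic polynomial $p$ with $|h-p|_E<\varepsilon$.

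In case (ii) the functions $h_z$ and $\overline{h_{\bar z}}$ are holomorphic in $\Omega$ and continuous on $E$. By Walsh's theorem \cite{Walsh} they are uniform limits of polynomials in $z$. Points of $\Omega$ can be joined inside $\Omega$ by paths of bounded length, by the Fej\'{e}r--Riesz inequality for the derivative of the Riemann map. Integrating, we find a harmonic polynomial $p$ with $|h-p|_E+|\nabla(h-p)|_E<\varepsilon$.

In both cases put $U=p+N$, so that $u-U=h-p$ on $E$. The function $LU$ is locally bounded and equals $q(h-p)$ almost everywhere on $E$. Hence $\|LU\|_{L_4(O)}\le C\varepsilon$ for a sufficiently small open set $O\supset E$. By (\ref{solve}), in a fixed disc containing $E$ there is $w$ with $Lw=1_OLU$ and $\|w\|_{C^1}\le C\varepsilon$. Then $U-w$ is a solution near $E$ which approximates $u$ within $C\varepsilon$ in the required norm.
\end{proof}

\begin{remark}
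Every compact subset of a simply connected domain lies in a compact subset with connected complement. So Theorem \ref{ThCompl}(i) contains the Runge-type theorems of \cite{CKT}, with no assumption of symmetry or of the Runge property.
\end{remark}

We turn to the rate of convergence for solutions which need not extend beyond the boundary. Let $\Omega$ be a bounded Lipschitz Jordan domain, and let $\Omega^e=\mathbb{R}^2\setminus\overline\Omega$. Let $0<\lambda\le1$ be such that every boundary point is the vertex of an open sector in $\Omega^e$ with angle $\lambda\pi$ and a fixed radius $r_0$. Some $\lambda$ always exists, and for convex domains one can take $\lambda=1$.

Put $d(z)=\operatorname{dist}(z,\Omega)$ and $K_\delta=\{d\le\delta\}$. Let $G_\delta$ be the Green function of the unbounded component of the complement of $K_\delta$, extended by zero. Fix a disc $D\supset\{d\le1\}$, and let $D^*$ be the disc from Theorem \ref{ThDual}.

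\begin{lemma}
\label{LemGreen} For all small $\delta$ and all $z\in D^*$ we have $d(z)\le C\left(\delta+G_\delta(z)^\lambda\right)$.
\end{lemma}

\begin{proof}
It suffices to show that $G_\delta(z)\ge c\,d(z)^{1/\lambda}$ when $d(z)/\delta$ exceeds a large constant. The set $\Omega^e$ is connected, and $G_\delta$ increases as $\delta$ decreases. So for each fixed $d_0>0$ we have $G_\delta\ge c$ on $D^*\cap\{d\ge d_0\}$ for all small $\delta$. We may therefore assume that $d=d(z)$ is small.

Let $\zeta$ be a boundary point nearest to $z$, and let $\mathbf{e}$ be the unit vector along the axis of its sector. Halve the radius of the sector and translate it by $\delta'\mathbf{e}$, where $\delta'=2\delta/\sin(\lambda\pi/2)$. The new sector does not meet $K_\delta$, so $G_\delta$ is harmonic and nonnegative in it. Moreover, $G_\delta\ge c$ on a disc of fixed radius around the midpoint of its axis. Comparison with the Green function of the sector with pole at this midpoint gives
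\[
G_\delta(\zeta+(\delta'+s)\mathbf{e})\ge cs^{1/\lambda},\qquad0<s\le r_0/8 .
\]
Hence $G_\delta(z^*)\ge cd^{1/\lambda}$ at $z^*=\zeta+d\mathbf{e}$.

Both $z$ and $z^*$ are at distance $d$ from $\zeta$ and at distance at least $cd$ from $\Omega$. As the boundary is Lipschitz, they can be joined by a path of length at most $Cd$ which stays at distance at least $cd$ from $\Omega$. If $d/\delta$ is large, Harnack's inequality along this path gives $G_\delta(z)\ge cG_\delta(z^*)$.
\end{proof}

\begin{theorem}
\label{ThJackson} Let $s\ge0$. If $s>2$, assume also that $q_1,q_2\in C^k(\mathbb{R})$ for an integer $k\ge s-2$. For every solution $u\in H^s(\Omega)$ and every $n\ge1$ there is $P\in\mathcal{P}_n$ such that
\[
\|u-P\|_{H^l(\Omega)}\le Cn^{-\lambda(s-l)}\|u\|_{H^s(\Omega)},\qquad0\le l\le\min(s,2),
\]
where $C$ does not depend on $u$ or $n$.
\end{theorem}

\begin{proof}
It suffices to find $P\in\mathcal{P}_{n+A}$ for large $n$. Let $\|u\|_{H^s(\Omega)}=1$, and extend $u$ to $U\in H^s(\mathbb{R}^2)$ supported in $D$, with norm at most $C$. Put $\delta=n^{-\lambda}$ and $\tau=nG_\delta$. By Lemma \ref{LemGreen},
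\begin{equation}
d\le C\delta(1+\tau)\qquad\text{in }D^*. \label{dtau}
\end{equation}
Since $K_\delta$ is connected, on the set $\{\tau>0\}$ we have $G_\delta=\log|\Phi|$, where $\Phi$ is a conformal map onto the exterior of the unit disc. Koebe's theorem for $\Phi^{-1}$ gives $|\Phi'|\ge(|\Phi|-1)/(4d)$. The functions $G_\delta$ are uniformly bounded in $D^*$, so
\begin{equation}
|\nabla\tau|\ge c\tau/d\ge c/\delta\qquad\text{in }D^*\cap\{\tau>1\}. \label{grad}
\end{equation}

\emph{Step 1: the dual function is small outside $\Omega$.} Take $\mu$ as in (\ref{duality}) with $E=K_\delta$, and $v$ from Theorem \ref{ThDual}. The constants there do not depend on the measure, so $\|e^\tau\Delta v\|\le C$ and $\|v\|_{H^2}\le C$.

The function $\phi=\tau+e^{-\tau}$ is a convex nondecreasing function of $\tau\ge0$. It is therefore subharmonic, and $\Delta\phi\ge e^{-\tau}|\nabla\tau|^21_{\{\tau>1\}}$. Lemma \ref{LemH} and (\ref{grad}) give
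\[
\int_{\tau>1}e^\tau|\nabla v|^2\le C\delta^2 .
\]
Next we use Hardy's inequality $\int_1^\infty|F|^2e^\tau d\tau\le4\int_1^\infty|F'|^2e^\tau d\tau$, valid for $F$ vanishing near infinity. In the conformal coordinates $n\log\Phi$ it gives
\[
\int_{\tau>1}e^\tau|\nabla\tau|^2|v|^2\le4\int_{\tau>1}e^\tau|\nabla v|^2,\qquad\text{whence}\qquad\int_{\tau>1}e^\tau|v|^2\le C\delta^4 .
\]

By (\ref{dtau}), the set $\Omega^e\cap\{\tau\le1\}$ lies in the layer $d\le C\delta$. In each Lipschitz chart an outward shift of length $C'\delta$ carries this layer into $\{\tau>1\}$ along segments lying in $\Omega^e$. Integration along these segments shows that
\[
\|w\|_{\Omega^e}\le C\left(\|w\|_{\{\tau>1\}}+\delta\|\nabla w\|_{\Omega^e}\right),\qquad w\in H^1(\mathbb{R}^2).
\]
Applying this first to $\nabla v$ and then to $v$, we obtain $\|\nabla v\|_{\Omega^e}\le C\delta$ and
\begin{equation}
\|e^{\tau/2}v\|_{\Omega^e}\le C\delta^2. \label{vsmall}
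\end{equation}

\emph{Step 2: the estimate in $L_2$.} We show that $\int\mu U=\int ULv$ is at most $C\delta^s$ in modulus.

Let $s\le2$. Stein's extension operator \cite[Chapter VI]{Stein} is bounded in $L_2$ and in $H^2$ simultaneously. Applied to $v|_{\Omega^e}$, it gives $\tilde v$ with $\|\tilde v\|\le C\delta^2$ and $\|\tilde v\|_{H^2}\le C$. Hence $\|\tilde v\|_{H^{2-s}}\le C\delta^s$. The difference $v-\tilde v$ belongs to $H^2_0(\Omega)$, so $\int UL(v-\tilde v)=0$. Consequently,
\[
\left|\int ULv\right|\le\|LU\|_{H^{s-2}}\|\tilde v\|_{H^{2-s}}\le C\delta^s .
\]

Let $s>2$. Then $F=LU$ belongs to $H^{s-2}(\mathbb{R}^2)$ and vanishes in $\Omega$. Let $\varepsilon$ be small. In a Lipschitz chart, on the set $d\le\varepsilon$, the function $F$ equals up to sign its $k$-th difference with an inward step of length $C\varepsilon$. By Plancherel's theorem,
\begin{equation}
\|F\|_{K_\varepsilon}\le C\varepsilon^{s-2}, \label{Flayer}
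\end{equation}
and for the remaining $\varepsilon$ this is trivial. By (\ref{dtau}),
\[
\|e^{-\tau/2}F\|^2\le C\sum_{j\ge1}e^{-cj}(j\delta)^{2s-4}\le C\delta^{2s-4}.
\]
Now (\ref{vsmall}) gives $|\int ULv|=|\int vF|\le C\delta^s$.

In both cases (\ref{duality}) provides $P\in\mathcal{P}_{n+A}$ with $\|U-P\|_{K_\delta}\le C\delta^s$.

\emph{Step 3: derivatives.} If $s\le2$, let $U_\delta$ be the part of $U$ with frequencies $|\xi|\le1/\delta$. If $s>2$, let $U_\delta=U$. In both cases, using (\ref{Flayer}) in the second,
\[
\|U-U_\delta\|_{H^l}\le C\delta^{s-l}\quad(0\le l\le s),\qquad\|LU_\delta\|_{K_\delta}\le C\delta^{s-2}.
\]
For $w=U_\delta-P$ we have $\|w\|_{K_\delta}\le C\delta^s$. Cover $\Omega$ with bounded overlap by discs of radius $\delta/2$ centred in $\Omega$. The interior estimates in the doubled discs give
\[
\|w\|_{H^2(\Omega)}\le C\left(\|Lw\|_{K_\delta}+\delta^{-2}\|w\|_{K_\delta}\right)\le C\delta^{s-2}.
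\]
By interpolation $\|w\|_{H^l(\Omega)}\le C\delta^{s-l}$. It remains to write $u-P=(U-U_\delta)+w$ in $\Omega$.
\end{proof}

\begin{remark}
The trace inequality $\|w\|^2_{L_2(\partial\Omega)}\le C\|w\|_\Omega\|w\|_{H^1(\Omega)}$ turns Theorem \ref{ThJackson} into rates in the two boundary norms of \cite{CKT}. The error is $O(n^{-\lambda(s-1/2)})$ for the boundary values if $s\ge1$, and $O(n^{-\lambda(s-3/2)})$ for the normal derivative if $s\ge2$.
\end{remark}

\section{Conclusions}

For continuous complex-valued potentials $q_1(x)+q_2(y)$, the transmuted harmonic polynomials approximate solutions between level curves of a Green function with the same exact order as the harmonic polynomials do for $q=0$. No other family gives a better order. The symmetry required by the transmutation operators plays no role in the rate or in completeness up to the boundary. Our constants are not explicit, and we have not proved that the exponent in Theorem \ref{ThJackson} is optimal. The dependence of the constants on the size of the potential, which matters in eigenvalue problems, remains to be studied.

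\begin{thebibliography}{99}

\bibitem{BL} T. Bagby, N. Levenberg, Bernstein theorems for elliptic equations, J. Approx. Theory 78 (1994).

\bibitem{Bers} L. Bers, Theory of Pseudo-Analytic Functions, New York University, 1953.

\bibitem{CKM} H. M. Campos, V. V. Kravchenko, L. M. M\'{e}ndez, Complete families of solutions for the Dirac equation: an application of bicomplex pseudoanalytic function theory and transmutation operators, arXiv:1111.4198.

\bibitem{CKT} H. M. Campos, V. V. Kravchenko, S. M. Torba, Transmutations, $L$-bases and complete families of solutions of the stationary Schr\"{o}dinger equation in the plane, arXiv:1109.5933.

\bibitem{CKR} R. Castillo P\'{e}rez, V. V. Kravchenko, R. Res\'{e}ndiz V\'{a}zquez, Solution of boundary value and eigenvalue problems for second order elliptic operators in the plane using pseudoanalytic formal powers, arXiv:1002.1110.

\bibitem{Dynkin} E. M. Dyn'kin, The pseudoanalytic extension, J. Anal. Math. 60 (1993).

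\bibitem{Eisenstat} S. C. Eisenstat, On the rate of convergence of the Bergman--Vekua method for the numerical solution of elliptic boundary value problems, SIAM J. Numer. Anal. 11 (1974).

\bibitem{Hormander} L. H\"{o}rmander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, Acta Math. 113 (1965).

\bibitem{KV} V. V. Kravchenko, V. A. Vicente-Ben\'{\i}tez, Runge property and approximation by complete systems of solutions for strongly elliptic equations, Complex Var. Elliptic Equ. 67 (2022).

\bibitem{Lax} P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, Comm. Pure Appl. Math. 9 (1956).

\bibitem{Malgrange} B. Malgrange, Existence et approximation des solutions des \'{e}quations aux d\'{e}riv\'{e}es partielles et des \'{e}quations de convolution, Ann. Inst. Fourier 6 (1956).

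\bibitem{Marchenko} V. A. Marchenko, Sturm--Liouville Operators and Applications, Birkh\"{a}user, 1986.

\bibitem{Melenk} J. M. Melenk, Operator adapted spectral element methods I: harmonic and generalized harmonic polynomials, Numer. Math. 84 (1999).

\bibitem{Menke} K. Menke, Zur Approximation pseudoanalytischer Funktionen durch Pseudopolynome, Manuscripta Math. 11 (1974).

\bibitem{Pinkus} A. Pinkus, $n$-Widths in Approximation Theory, Springer, 1985.

\bibitem{Ransford} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

\bibitem{RS} A. R\"{u}land, M. Salo, Quantitative Runge approximation and inverse problems, Int. Math. Res. Not. 2019, no. 20.

\bibitem{Stein} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.

\bibitem{Vekua} I. N. Vekua, New Methods for Solving Elliptic Equations, North-Holland, 1967.

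\bibitem{VB1} V. A. Vicente-Ben\'{\i}tez, Transmutation operators and complete systems of solutions for the radial bicomplex Vekua equation, arXiv:2305.09150.

\bibitem{VB2} V. A. Vicente-Ben\'{\i}tez, Bergman spaces for the bicomplex Vekua equation with bounded coefficients, arXiv:2403.03354.

\bibitem{Walsh1929} J. L. Walsh, The approximation of harmonic functions by harmonic polynomials and by harmonic rational functions, Bull. Amer. Math. Soc. 35 (1929).

\bibitem{Walsh} J. L. Walsh, Interpolation and Approximation by Rational Functions in the Complex Domain, 5th ed., American Mathematical Society, 1969.

\end{thebibliography}

\end{document}
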